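\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Polytopes are determined by one Ulam floating body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex polytope, surface of buoyancy, Ulam floating body, unique determination.}

\begin{abstract}
We prove that a convex polytope is determined, among convex polytopes, by its Ulam floating body at any single density other than $1/2$. In dimension at least three this body also determines the density $\delta$, up to replacing $\delta$ by $1-\delta$.

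\vskip 2mm \noindent
{\em 2020 Mathematics Subject Classification:} 52A20, 52A38, 52B11.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body and $\delta\in(0,1)$. In each direction, exactly one hyperplane cuts off from $K$ a cap of volume $\delta\,\vol_n(K)$. The barycenters of these caps form the surface of buoyancy of $K$ at density $\delta$, which was studied by Dupin \cite{Dupin}. It bounds a convex body $\M_\delta(K)$. This is the metronoid of Huang and Slomka \cite{HS}, named the Ulam floating body by Huang, Slomka and Werner \cite{HSW}. In statistics it is known as a zonoid trimmed region \cite{KM}.

The whole family $(\M_\delta(K))_\delta$ determines $K$, see Koshevoy and Mosler \cite{KM}. What a single member determines is a more delicate question, see \cite[Section 6.4]{MT}. A body floats in equilibrium in every position exactly when its Ulam floating body is a ball. Hence the non-spherical solutions of Ulam's floating problem found by Auerbach \cite{Auerbach}, Wegner \cite{Wegner} and Ryabogin \cite{Ryabogin} show that general convex bodies cannot be recovered from one density.

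For polytopes, the problem was taken up by Dann, Herscovici and Myroshnychenko \cite{DHM}. They proved that a polytope is determined by the positions of all its water planes at one density $\delta\ne1/2$. They deduced that it is determined by its surfaces of buoyancy at infinitely many densities which accumulate in $(0,1)\setminus\{1/2\}$. For a single surface of buoyancy they obtained a planar result: it determines the difference body of a polygon up to scale, and thus it determines centrally symmetric polygons. Reconstruction at a fixed density was left open, even for polygons. Our main result solves this problem in all dimensions.

\begin{thm}\label{main}
Let $n\ge2$ and $\delta\in(0,1)$, $\delta\neq 1/2$. If $P$ and $Q$ are $n$-dimensional convex polytopes in $\R^n$ with $\M_\delta(P)=\M_\delta(Q)$, then $P=Q$.
\end{thm}

Nothing is assumed about the volumes or the combinatorial types of $P$ and $Q$. The density $1/2$ has to be excluded. Indeed, if $K$ has its barycenter at the origin, then
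\begin{equation}\label{compl}
(1-\delta)\,\M_{1-\delta}(K)=-\delta\,\M_\delta(K),
\end{equation}
and so $\M_{1/2}(K)=\M_{1/2}(-K)$. In dimension at least three, \eqref{compl} is also the only obstruction to recovering the density.

\begin{thm}\label{second}
Let $n\ge3$ and let $\delta,\tilde\delta\in(0,1/2]$ be not both equal to $1/2$. If $P$ and $Q$ are $n$-dimensional convex polytopes in $\R^n$ with $\M_\delta(P)=\M_{\tilde\delta}(Q)$, then $\delta=\tilde\delta$ and $P=Q$.
\end{thm}

This fails in the plane. A regular hexagon of density $1/6$ has the same Ulam floating body as a suitable equilateral triangle of density $1/2$, see Example \ref{hex}.

The main difficulty is that the water planes are unknown. The method of \cite{Yaskin} and \cite{DHM} detects the directions in which the water plane passes a vertex, but here these directions do not locate the vertex. We use instead the directions in which the water plane contains an edge. Near such a direction we continue the support function of $\M_\delta(P)$ analytically, and we read off the normal cone and the length of the edge from the resulting singularity. The plane needs a different argument, which ends with the Rogers--Shephard inequality.

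Section \ref{back} fixes the notation and recalls the tools. In Section \ref{local} we study the Ulam floating body near an edge. Both theorems are proved in Section \ref{global}.

\section{Background and notation}\label{back}

All polytopes are convex and $n$-dimensional. We write $h_K$ for the support function of $K$, $X|e^\perp$ for the orthogonal projection of $X$ to $e^\perp$, and $s_+=\max(s,0)$.

Let $P$ be a polytope with density $\delta$. For $\theta\in\R^n\setminus\{0\}$ define $t_P(\theta)$ by
\[
\vol_n\{x\in P:\ip x\theta\ge t_P(\theta)\}=\delta\,\vol_n(P).
\]
The hyperplane $\{\ip x\theta=t_P(\theta)\}$ is the {\em water plane}, and a vertex $v$ is {\em submerged} if $\ip v\theta>t_P(\theta)$. The barycenter $c_P(\theta)$ of the section of $P$ by the water plane is an interior point of $P$. Put
\[
F(\theta,t)=\delta\,\vol_n(P)\,t+\int_P(\ip x\theta-t)_+\,dx .
\]
The volume and the first moments of a cap are $C^1$ functions of the cutting hyperplane, as long as it meets the interior of $P$; see \cite{HSW} and \cite[Lemma 1]{DHM}. So $F$ is $C^2$ there, and at $t=t_P(\theta)$ we have
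\begin{equation}\label{jet}
\partial_tF=0,\qquad \partial_t^2F=A>0,\qquad \nabla_\theta\partial_tF=-A\,c_P(\theta),
\end{equation}
where $\|\theta\|A$ is the volume of the section. In particular, $t_P$ is $C^1$ and $\nabla t_P=c_P$. The support function of $\M_\delta(P)$ is attained at the barycenter of the cap \cite[Proposition 2.1]{HS}. Therefore
\begin{equation}\label{H}
H_P(\theta):=F(\theta,t_P(\theta))=\delta\,\vol_n(P)\,h_{\M_\delta(P)}(\theta).
\end{equation}
Note that $H_{\lambda P}=\lambda^{n+1}H_P$ for $\lambda>0$. If $P$ is translated, or if $(P,\delta)$ is replaced by $(-P,1-\delta)$, then $H_P$ changes by a linear function.

By a {\em cone} in $\R^k$ we mean a pointed polyhedral cone with nonempty interior. For a cone $T$, the integral
\[
L_T(\theta)=\int_T \exp\ip x\theta\,dx
\]
converges in the interior of the polar cone. It extends to a rational function, homogeneous of degree $-k$, whose denominator is the product of the forms $\ip y\theta$ over the unit vectors $y$ along the edges of $T$, see e.g., \cite{Barvinok}. Integrating first in the direction $y$, one finds
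\begin{equation}\label{residue}
\big(-\ip y\theta L_T(\theta)\big)\big|_{y^\perp}=L_{T|y^\perp}.
\end{equation}
Hence $L_T$ has a simple pole along each such $y^\perp$, and no other poles.

For a vertex $v$ of $P$ let $R_v=L_{T}/(n+1)!$, where $T$ is the cone generated by $P-v$. The formula of Brion and Lawrence \cite{Brion, Lawrence} gives, for $\theta$ orthogonal to no edge,
\begin{equation}\label{brion}
F(\theta,t)=\delta\,\vol_n(P)\,t+\sum_v R_v(\theta)\,(\ip v\theta-t)_+^{n+1}.
\end{equation}
For a set $S$ of vertices we put
\[
F_S(\theta,t)=\delta\,\vol_n(P)\,t+\sum_{v\in S} R_v(\theta)\,(\ip v\theta-t)^{n+1}.
\]
This is a polynomial in $t$ whose coefficients are rational in $\theta$, and we also use it for complex arguments. Its critical points are always taken with respect to $t$.

Let $f$ be an edge of $P$ parallel to the unit vector $e$. We denote by $C_f$ the cone in $e^\perp$ generated by $(P-v)|e^\perp$, where $v\in f$, and we put $r_f=L_{C_f}/(n+1)!$. The normal cone of $P$ at $f$ is the polar of $C_f$ in $e^\perp$. So different edges parallel to $e$ have different cones. Write $\theta=\theta'+\eps e$ with $\theta'\in e^\perp$. By \eqref{residue}, the polar part of $R_v$ along $e^\perp$ is $r_f(\theta')/\eps$ if $v$ is the upper endpoint of $f$ with respect to $e$, and $-r_f(\theta')/\eps$ if $v$ is the lower one. We say that $S$ {\em cuts} $f$ if it contains exactly one endpoint of $f$. It follows that $F_S$ has poles only along hyperplanes orthogonal to edges cut by $S$.

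Finally, we need two standard facts on a field $\K\supset\C$. First, the field of Puiseux series in $\eps$ over the algebraic closure $\overline\K$ is algebraically closed. We write $\val$ for the lowest exponent of such a series. Second, nonzero elements of $\overline\K$ whose $n$-th powers lie in $\K$ are linearly independent over $\K$ if they are distinct modulo $\K^*$. This is Kummer theory: they are eigenvectors of the Galois group with distinct characters.

\section{The Ulam floating body near an edge}\label{local}

We begin by showing that $L_T$, even when known only up to a high power, determines the facets of $T$.

\begin{lem}\label{cone}
Let $T,\tilde T$ be cones in $\R^k$, and suppose that $L_T/L_{\tilde T}$ is the $N$-th power of a complex rational function, where $N\ge k$. Then the facets of $T$ and of $\tilde T$ span the same hyperplanes. If, moreover, $T$ and $\tilde T$ have a common interior point, then $T=\tilde T$.
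\end{lem}

\begin{proof}
We first show by induction that the order $j$ of $L_T$ along a real hyperplane $u^\perp$ is at most $k-2$; a bound of this kind appears in \cite{BFWW}. This is clear for $k=1$. Let $k\ge2$ and assume $j\ge1$. Then $u$ is parallel to no edge. Take any edge vector $y$. At most one other edge of $T$ lies in the span of $u$ and $y$. So, by \eqref{residue}, $L_{T|y^\perp}$ has order at least $j-1$ along $u^\perp\cap y^\perp$. Hence $j-1\le k-3$.

The orders of $L_T$ and $L_{\tilde T}$ along any real hyperplane thus lie in $[-1,k-2]$. They are congruent modulo $N$, hence equal. In particular, the edges of $T$ and $\tilde T$ span the same lines. If $k\geq 2$ and $y$ spans such a line, then $L_{T|y^\perp}/L_{\tilde T|y^\perp}$ is again an $N$-th power by \eqref{residue}. Every facet contains an edge, and the facets through an edge correspond to the facets of the projection along it. So the first claim follows by induction on $k$. Both cones are then closed regions of the same arrangement of hyperplanes, which gives the second claim.
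\end{proof}

For the rest of this section, $n\ge3$, and $P$, $Q$ are polytopes with densities $\delta,\tilde\delta\in(0,1)$ such that
\[
\Lambda=H_P-H_Q\quad\text{is a linear function.}
\]
A tilde marks objects which belong to $Q$. We fix a unit vector $e$. For an edge $f$ of $P$ or $Q$ parallel to $e$, let $E_f$ be the set of all $\theta\in e^\perp\setminus\{0\}$ for which $f$ lies in the water plane of its polytope.

\begin{deff}
A vector $\theta_0\in e^\perp\setminus\{0\}$ is regular if there is a unit vector $u\perp e,\theta_0$ with the following property. Every vertex of $P$ in the water plane of $P$ at $\theta_0$ lies in $c_P(\theta_0)+\operatorname{span}(u,e)$, and the same holds for $Q$.
\end{deff}

\begin{lem}\label{dense}
The regular vectors are dense in $E_f$.
\end{lem}

\begin{proof}
Let $f$ be an edge of $P$, say, and $v\in f$. On $e^\perp$ the function $\ip v\theta-t_P(\theta)$ has gradient $(v-c_P(\theta))|e^\perp\neq0$. So its zero set $E_f$ is a $C^1$ hypersurface in $e^\perp$, invariant under dilations. For each vertex $x$ of $P$ or $Q$, the set of $\theta\in E_f$ for which $x$ lies in its water plane is closed in $E_f$, and so its relative boundary is nowhere dense. Let $\theta_0\in E_f$ lie on none of these boundaries, and let $u$ be the unit normal of $E_f$ at $\theta_0$. A vertex $x$ of $P$ in the water plane at $\theta_0$ satisfies $\ip x\theta=t_P(\theta)$ for all nearby $\theta\in E_f$. Hence $(x-c_P(\theta_0))|e^\perp$ is parallel to $u$. The same applies to $Q$.
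\end{proof}

We now fix a regular $\theta_0$, and we translate $P$ and $Q$ so that $c_P(\theta_0)=c_Q(\theta_0)=0$. Both water planes are then $\theta_0^\perp$. Faces which lie in $\theta_0^\perp$ will be called {\em level}. A level vertex has the form $x=x_1u+x_2e\neq0$. There is no level face of dimension two or more, because $\operatorname{span}(u,e)$ meets the interiors of $P$ and $Q$. A level edge $g$ parallel to $e$ satisfies
\begin{equation}\label{dg}
g|e^\perp=\{d_gu\},\qquad d_g\ne0,\qquad -d_gu\in\operatorname{int}C_g .
\end{equation}
Each polytope has at most one such edge with $d_g>0$, and at most one with $d_g<0$.

Choose a curve $\gamma(\sigma)=\theta_0+\sigma u+\sigma w_1+\sigma^2w_2$, with $w_1,w_2\perp u,e$, as follows. For the edges $f,g$ of $P$ and $Q$ parallel to $e$, no $r_g$ vanishes identically on $\gamma$, and no nonconstant quotient $r_f/r_g$ is constant on $\gamma$. This is possible, since $\gamma$ can be made to pass through two generic points of $e^\perp$. We use the coordinates
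\[
\theta=\gamma(\sigma)+\eps e,\qquad\text{so that}\quad \ip x\theta=x_1\sigma+x_2\eps\quad\text{for } x=x_1u+x_2e .
\]

Call a real number $q\ne0$ {\em admissible} if $qx_1+x_2\ne0$ whenever $x$ is a level vertex, or the direction of a level edge, of $P$ or $Q$. All but finitely many $q$ are admissible, and we fix one. Since $\nabla t_P(\theta_0)=0$, for small $\sigma$ and $\eps=\sigma/q>0$ the water plane contains no vertex, and the set of submerged vertices of $P$ is
\[
S=S_0\cup\{x\text{ level}: qx_1+x_2>0\},\qquad S_0=\{v:\ip v{\theta_0}>0\}.
\]
Let $\cut$ be the set of edges parallel to $e$ which are cut by $S$. They are level, so $|\cut|\le2$, and $S$ contains their upper endpoints $v_g$. A level edge $g$ parallel to $e$ belongs to $\cut$ exactly when $q$ lies in a certain interval $I_g$, and
\begin{equation}\label{length}
\operatorname{length}(g)=|d_g|\cdot\operatorname{length}(I_g).
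\end{equation}
The sets $\tilde S$, $\tilde S_0$ and $\tilde\cut$ are defined in the same way for $Q$.

Let $D_M$ be the set of $\omega\in\C$ such that $|\omega|<M$ and $|y_1+y_2\omega|>1/M$ for the unit directions $y=y_1u+y_2e$, $y_1\ne0$, of all level edges not parallel to $e$. For large $M$ this set is connected and contains $0$ and $1/q$.

\begin{lem}\label{expand}
For $\eps/\sigma\in D_M$ and $|T|\le M$ we have, as $\sigma\to0$,
\begin{multline}\label{exp}
F_S(\theta,\sigma T)=F_{S_0}(\theta,0)+\frac A2\sigma^2T^2\\
+\sum_{g\in\cut}\frac{r_g(\gamma(\sigma))}{\eps}\big(\ip{v_g}\theta-\sigma T\big)^{n+1}+O(\sigma^3),
\end{multline}
where $A>0$. The functions $r_g$ are holomorphic at $\theta_0$, and the remainder is holomorphic in $(\eps,T)$, also at $\eps=0$. Moreover,
\begin{equation}\label{smooth}
F_{S_0}(\theta,0)-\tilde F_{\tilde S_0}(\theta,0)=\Lambda(\theta)+O(\|\theta-\theta_0\|^3).
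\end{equation}
\end{lem}

\begin{proof}
No edge cut by $S_0$ is orthogonal to $\theta_0$. Hence $F_{S_0}$ is holomorphic near $(\theta_0,0)$. Let $g$ be any level edge. The poles of $r_g$ come from the $2$-faces containing $g$. None of these is level, so $r_g$ is holomorphic at $\theta_0$. By \eqref{residue}, for a level vertex $x$,
\begin{equation}\label{Rx}
R_x(\theta)=-\sum_g\frac{r_g(\theta|y_g^\perp)}{\ip{y_g}\theta}+\text{a function holomorphic at }\theta_0 .
\end{equation}
Here $g$ runs over the level edges at $x$, and $y_g$ is the unit vector from $x$ along $g$.

By \eqref{brion} and \eqref{Rx}, $F-F_{S_0}$ vanishes to order $n\geq3$ along almost every ray from $(\theta_0,0)$. So $F$ and $F_{S_0}$ have the same Taylor polynomial of degree two there. By \eqref{jet}, its only term involving $t$ is $At^2/2$. As $t_P(\theta)=o(\|\theta-\theta_0\|)$, we get $H_P(\theta)=F_{S_0}(\theta,0)+o(\|\theta-\theta_0\|^2)$ for real $\theta$. The same holds for $Q$, and \eqref{smooth} follows.

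It remains to add the terms of the level vertices in $S$, using \eqref{Rx}. The holomorphic parts and the edges not parallel to $e$ contribute $O(\sigma^n)$. An edge $g=[v,w]$ parallel to $e$ with both endpoints in $S$ contributes
\[
\pm\frac{r_g(\gamma(\sigma))}{\eps}\Big((\ip v\theta-\sigma T)^{n+1}-(\ip w\theta-\sigma T)^{n+1}\Big),
\]
which has no pole at $\eps=0$ and is $O(\sigma^n)$. The edges in $\cut$ give the sum in \eqref{exp}.
\end{proof}

From now on, $\sigma$ is small, real and of the same sign as $q$. For $\eps$ near $\sigma/q$, the numbers $t_P(\theta)$ and $t_Q(\theta)$ are simple critical points of $F_S$ and $\tilde F_{\tilde S}$. They are algebraic functions of $\eps$. A {\em branch} is a pair $(t,\tilde t)$ obtained by continuing both of them analytically along the same path in the $\eps$-plane. By \eqref{H}, every branch satisfies
\begin{equation}\label{branch}
\partial_tF_S(\theta,t)=\partial_t\tilde F_{\tilde S}(\theta,\tilde t)=0,\qquad F_S(\theta,t)-\tilde F_{\tilde S}(\theta,\tilde t)=\Lambda(\theta).
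\end{equation}

Suppose that $\cut\cup\tilde\cut\ne\emptyset$. Let $k\ge0$ be the least order at $\sigma=0$ of the functions $r_g(\gamma(\sigma))$, $g\in\cut\cup\tilde\cut$. Put
\[
\rho_g=\lim_{\sigma\to0}\sigma^{-k}r_g(\gamma(\sigma)),\qquad p(T)=\sum_{g\in\cut}\rho_g(d_g-T)^{n+1},
\]
and define $\tilde p$ likewise. With $z=\sigma^{n-1+k}/\eps$, formula \eqref{exp} becomes
\begin{equation}\label{scale}
\frac{F_S(\theta,\sigma T)-F_{S_0}(\theta,0)}{\sigma^2}=\frac A2T^2+o(1)+z\big(p(T)+o(1)\big)
\end{equation}
as $\sigma\to0$, uniformly for bounded $T$ and bounded $1/z$.

\begin{lem}\label{model}
If $\cut\cup\tilde\cut\ne\emptyset$, then $p(0)=\tilde p(0)$, and one of the following holds.
\begin{enumerate}
\item[(i)] $p'(0)=\tilde p'(0)=0$.
\item[(ii)] $p'(0)\neq0$, and there is a real $a\ne0$ with $A=a^2\tilde A$ and $p(T)\equiv\tilde p(aT)$.
\end{enumerate}
In particular, both $\cut$ and $\tilde\cut$ are nonempty.
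\end{lem}

\begin{proof}
By \eqref{exp} and Rouch\'e's theorem there is $z_0>0$ with the following property. If $\sigma$ is small, $\eps/\sigma\in D_M$ and $|z|<z_0$, then each of $F_S$ and $\tilde F_{\tilde S}$ has exactly one critical point in the disc $|t|<|\sigma|$. This set of $\eps$ is connected and contains $\sigma/q$, near which the two critical points are $t_P$ and $t_Q$. So they form a branch. We let $\sigma\to0$ in \eqref{branch} with $z$ fixed, and use \eqref{smooth} and \eqref{scale}. This gives, for small $z$,
\[
\Phi(z):=\frac A2T(z)^2+z\,p(T(z))=\frac{\tilde A}2\tilde T(z)^2+z\,\tilde p(\tilde T(z)),
\]
where $T(z)$ is the solution of $AT+zp'(T)=0$ near $0$, and $\tilde T(z)$ is its analogue. Now $\Phi'=p(T)$ and $\Phi-z\Phi'=AT^2/2$. Hence $p(T(z))=\tilde p(\tilde T(z))$ and $\tilde T(z)=aT(z)$, where $a^2=A/\tilde A$. The function $T(z)$ vanishes identically if $p'(0)=0$, and is nonconstant otherwise. This yields $p(0)=\tilde p(0)$ and the two alternatives.

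One of $p,\tilde p$ is nonzero. It has at most two terms, with distinct nonzero $d_g$, so it cannot have a double zero at $0$. Hence the other one is nonzero as well.
\end{proof}

Next we go all the way to $\eps=0$ and recover the cone of an edge up to sign.

\begin{prp}\label{cones}
We have $|\cut|=|\tilde\cut|$. For every $f\in\cut$ there is $\tilde f\in\tilde\cut$ with $C_{\tilde f}=\pm C_f$, the sign being that of $d_fd_{\tilde f}$.
\end{prp}

\begin{proof}
By Lemma \ref{model} we may assume that both sets are nonempty. Let $\K$ be the field of complex rational functions of $\theta'\in e^\perp$. By \eqref{dg} and Lemma \ref{cone}, the second claim follows once we find $\tilde f\in\tilde\cut$ such that $r_f/r_{\tilde f}$ is an $n$-th or an $(n+1)$-th power in $\K$.

The relations \eqref{branch} hold for $t=t_P(\theta)$ and $\tilde t=t_Q(\theta)$ on an open ball in $\R^n$. There, $t_P$ and $t_Q$ are analytic and generate a finite extension of $\K(\eps)$. We embed this extension into the field of Puiseux series over $\overline\K$, and obtain series $t,\tilde t$ which satisfy \eqref{branch}. The series $h=F_S(\theta,t)$ and $\tilde h=\tilde F_{\tilde S}(\theta,\tilde t)$ can differ only in the coefficients of $\eps^0$ and $\eps^1$. There are three possibilities for $P$.

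\vskip 1mm\noindent
{\it Case 1: $\cut=\{f\}$.} Put $s=\ip{v_f}\theta-t$ and write $F_S=\sum_{j=0}^{n+1}b_js^j$. Then $b_{n+1}=r_f/\eps+O(1)$, and the other $b_j$ have no pole along $e^\perp$. Let $b\in\K$ be the restriction of $b_1$ to $e^\perp$. By Lemma \ref{expand} and its proof, $b(\gamma(\sigma))=-Ad_f\sigma+O(\sigma^2)$, so $b\ne0$. The equation $\sum jb_js^{j-1}=0$ therefore forces $\val s=1/n$, with $s^n=-b\eps/((n+1)r_f)+\cdots$. Hence
\[
h=b_0+\frac n{n+1}\,bs+\cdots .
\]
So $\val h\ge0$, and the coefficient of $\eps^{1/n}$ in $h$ has $n$-th power $c_nb^{n+1}/r_f$, where $c_n\ne0$ depends only on $n$.

\vskip 1mm\noindent
{\it Case 2: $\cut=\{f,g\}$ and $\val t\ge0$.} Here
\begin{equation}\label{polar}
\eps F_S=r_fs_f^{n+1}+r_gs_g^{n+1}+O(\eps),
\end{equation}
where $s_f=d_f\ip u{\theta'}-t$ and $s_g=d_g\ip u{\theta'}-t$. We evaluate $s_f,s_g$ at $\eps=0$. Since $t$ is critical, $w:=r_fs_f^n=-r_gs_g^n$. Since $s_f\neq s_g$, we have $w\ne0$. So $\val h=-1$, and the leading coefficient of $h$ is $w(d_f-d_g)\ip u{\theta'}$. Choose a root $w^{1/n}$, and put $\alpha_f=s_f/w^{1/n}$ and $\alpha_g=-s_g/w^{1/n}$. Then
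\begin{equation}\label{rad}
\alpha_f^n=\frac1{r_f},\qquad \alpha_g^n=\pm\frac1{r_g},\qquad \alpha_f+\alpha_g=\frac{(d_f-d_g)\ip u{\theta'}}{w^{1/n}}\ne0 .
\end{equation}

\vskip 1mm\noindent
{\it Case 3: $\cut=\{f,g\}$ and $\val t<0$.} Write $\eps F_S=\sum_{j=0}^{n+1} b_jt^j$ with $b_j\in\K[[\eps]]$. A critical point of negative valuation can exist only if $b_{n+1}(0)=0$. By \eqref{polar} this means $r_g=-r_f$, and then
\[
b_n(0)=\pm(n+1)\,r_f\,(d_f-d_g)\ip u{\theta'}\ne0 .
\]
The critical point equation gives $(n+1)b_{n+1}t=-nb_n(0)+\cdots$. So the leading coefficient of $t$ lies in $\K$, and $\eps h=b_n(0)t^n/(n+1)+\cdots$. Thus $\val h<-1$, and the leading coefficient of $h$ is $r_f\ip u{\theta'}$ times an $n$-th power in $\K^*$.

\vskip 1mm
The three cases are distinguished by $\val h\geq0$, $\val h=-1$ and $\val h<-1$. So $P$ and $Q$ fall under the same case, and $|\cut|=|\tilde\cut|$. In Case 1, $r_f/r_{\tilde f}=(b/\tilde b)^{n+1}$. In Case 3, $r_f/r_{\tilde f}$ is an $n$-th power for either $\tilde f\in\tilde\cut$. In Case 2, $\tilde w/w$ is constant, and so \eqref{rad} gives
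\[
0\ne\alpha_f+\alpha_g=c\,(\alpha_{\tilde f}+\alpha_{\tilde g}),\qquad c\in\C,\quad\tilde\cut=\{\tilde f,\tilde g\}.
\]
Group the terms by their classes modulo $\K^*$. On the left, the class of $\alpha_f$ contributes $\alpha_f$ or $\alpha_f+\alpha_g$, which is nonzero. By linear independence, this class also occurs on the right, say as the class of $\alpha_{\tilde f}$. Then $r_f/r_{\tilde f}$ is an $n$-th power in $\K$.
\end{proof}

The last result of this section recovers the length of an edge.

\begin{prp}\label{lengths}
Let $f$ and $\tilde f$ be level edges of $P$ and $Q$, parallel to $e$, with $C_f=C_{\tilde f}=C$. Suppose that no level edge of $P$ or $Q$ parallel to $e$ has the cone $-C$. Then $f$ and $\tilde f$ have the same length.
\end{prp}

\begin{proof}
We apply Proposition \ref{cones}, also with $P$ and $Q$ interchanged. It shows that, for every admissible $q$, we have $f\in\cut$ if and only if $\tilde f\in\tilde\cut$. So $I_f$ and $I_{\tilde f}$ have the same length, and by \eqref{length} it suffices to show that $d_f=d_{\tilde f}$. These numbers have the same sign by \eqref{dg}. Fix an admissible $q\in I_f$. If $|\cut|=1$, the claim follows from $p(0)=\tilde p(0)$.

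Let $\cut=\{f,g\}$ and $\tilde\cut=\{\tilde f,\tilde g\}$. As $C_g\ne\pm C$, Proposition \ref{cones} gives $C_{\tilde g}=C_g$, and Lemma \ref{cone} shows that $r_g/r_f$ is nonconstant. So this quotient is nonconstant on $\gamma$, and for small $\sigma\ne0$ its value at $\gamma(\sigma)$ avoids any given finite set.

Follow any branch to $\eps=0$, with $\sigma$ small and fixed. Since $r_f+r_g\ne0$, by \eqref{polar} the point $t$ converges to a critical point $t_0$ of $r_fs_f^{n+1}+r_gs_g^{n+1}$. At $t_0$ the ratio $\mu=s_f/s_g$ satisfies $\mu^n=-r_g/r_f$, and the critical value is
\[
-r_g\,\frac{((d_f-d_g)\sigma)^{n+1}}{(\mu-1)^n}.
\]
The same holds for $Q$, and the two critical values are equal by \eqref{branch}. Thus $\tilde\mu=\zeta\mu$ with $\zeta^n=1$, and
\[
(\zeta\mu-1)^n=\kappa\,(\mu-1)^n,\qquad\text{where}\quad\kappa=\Big(\frac{d_{\tilde f}-d_{\tilde g}}{d_f-d_g}\Big)^{n+1}.
\]
Unless $\zeta=\kappa=1$, this leaves only finitely many values for $\mu^n$, which is impossible for small $\sigma$. We conclude that
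\begin{equation}\label{shift}
d_{\tilde f}-d_f=d_{\tilde g}-d_g=:\Delta,\qquad \tilde t_0-t_0=\Delta\sigma\quad\text{on every branch.}
\end{equation}

It remains to prove that $\Delta=0$. If one of $\rho_f,\rho_g$ is zero, this follows from $p(0)=\tilde p(0)$. So let $\rho_f\rho_g\neq0$. In alternative (i) of Lemma \ref{model}, the negative numbers $d_f/d_g$ and $d_{\tilde f}/d_{\tilde g}$ have the same $n$-th power $-\rho_g/\rho_f$. They are equal, and so $\Delta=0$.

Consider alternative (ii). The zeros of $p'$ are simple, and there are at least $n-1\ge2$ of them. Let $T_*$ be one of them and let $\eta>0$ be small. Put $z(T)=-AT/p'(T)$. Join $0$ to $T_*$ by a path whose inner points avoid the zeros, poles and critical points of $z(T)$. At these points, $T$ and $aT$ are simple critical points of the limits in \eqref{scale} for $P$ and $Q$, with $z=z(T)$. Start near $T=0$ with the branch from the proof of Lemma \ref{model}, and continue it along $\eps=\sigma^{n-1+k}/z(T)$. By \eqref{scale}, on any compact part of the open path, $(t,\tilde t)/\sigma$ tends to $(T,aT)$ as $\sigma\to0$. Near $T_*$ the number $|z|$ is large. Divide \eqref{scale} by $z$ and apply Rouch\'e's theorem. For all large $|z|$, including $\eps=0$, and all small $\sigma$, there is exactly one critical point $t$ with $|t/\sigma-T_*|<\eta$, and exactly one $\tilde t$ with $|\tilde t/\sigma-aT_*|<\eta$. Our branch therefore stays in these discs until $\eps=0$. Now \eqref{shift} gives $|(a-1)T_*-\Delta|\le2\eta$. Hence $(a-1)T_*=\Delta$ for two different values of $T_*$, and $\Delta=0$.
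\end{proof}

\section{Ulam floating body and uniqueness}\label{global}

We first put the local information together. This is where the density $1/2$ has to be avoided.

\begin{prp}\label{space}
Let $n\ge3$, and let $P,Q$ have densities $\delta,\tilde\delta\le1/2$, not both equal to $1/2$. If $H_P-H_Q$ is linear, then $Q$ is a translate of $P$.
\end{prp}

\begin{proof}
Fix a unit vector $e$. For a cone $C\subset e^\perp$, put $E_P(C)=E_f$ if $P$ has an edge $f$ parallel to $e$ with $C_f=C$, and $E_P(C)=\emptyset$ otherwise. These sets are closed in $e^\perp\setminus\{0\}$. At a regular vector of $E_f$ we can choose an admissible $q\in I_f$. So Lemma \ref{dense} and Proposition \ref{cones} give
\begin{equation}\label{union}
E_P(C)\cup E_P(-C)=E_Q(C)\cup E_Q(-C).
\end{equation}

Let $f$ be an edge of $P$ parallel to $e$, and $C=C_f$. Take orthonormal vectors $\nu,\nu'\in e^\perp$ with $\ip x\nu<0$ on $C\setminus\{0\}$. Consider the two arcs $\pm\theta(\varphi)$, where $\theta(\varphi)=\nu\cos\varphi+\nu'\sin\varphi$ and $0<\varphi<\pi$. For a point $v$ on an edge with cone $C$, the fraction of the polytope which lies in $\{\ip{x-v}{\theta(\varphi)}\ge0\}$ increases from $0$ to $1$, and strictly so while it is in $(0,1)$. For an edge with cone $-C$ it decreases in the same manner. Hence each nonempty one of the four sets in \eqref{union} meets each arc exactly once, at points $\theta(\varphi_+)$ and $-\theta(\varphi_-)$. We have $\varphi_+\le\varphi_-$ for the cone $C$ and $\varphi_+\ge\varphi_-$ for the cone $-C$. These inequalities are strict if the density is less than $1/2$.

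It follows that one of the arcs contains a point $\theta_0\in E_P(C)\setminus E_Q(-C)$. By \eqref{union}, $\theta_0\in E_Q(C)$. So $Q$ has an edge $\tilde f$ with the same direction and cone as $f$.

We claim that $\theta_0\notin E_P(-C)$. Otherwise $P$ has an edge with cone $-C$, and by what we have just shown, so has $Q$. Then $E_Q(-C)$ meets the arc through $\theta_0$. By \eqref{union} it can meet it only in $\theta_0$, a contradiction.

By Lemma \ref{dense} we may move $\theta_0$ slightly within $E_f$ so that it becomes regular and still lies outside $E_P(-C)\cup E_Q(-C)$. By \eqref{union} it still lies in $E_{\tilde f}$. Proposition \ref{lengths} shows that $f$ and $\tilde f$ have the same length.

The roles of $P$ and $Q$ are symmetric. So their edges are in a bijection which preserves normal cones and lengths. Thus the normal fans coincide, and $\nabla h_P$ and $\nabla h_Q$ have the same jump across each wall. Hence $h_P-h_Q$ is linear.
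\end{proof}

In the plane, no water line contains an edge. As in \cite{DHM}, we start from the lengths of the water chords; the identity \eqref{diff} below is due to these authors.

\begin{prp}\label{plane}
Let $P,Q$ be polygons with the same density $\delta<1/2$. If $H_P-H_Q$ is linear, then $Q$ is a translate of $P$.
\end{prp}

\begin{proof}
Write $\theta=(\cos\varphi,\sin\varphi)$ and $\theta^\perp=(-\sin\varphi,\cos\varphi)$. The water chord of $P$ has midpoint $c$, length $\ell$ and endpoints $x_\pm=c\pm\frac\ell2\theta^\perp$. Differentiating the first moment of the cap gives the classical formula $H_P+H_P''=\ell^3/12$. So $P$ and $Q$ have the same function $\ell(\varphi)$.

\vskip 1mm\noindent
{\it Step 1: The sides met by the chord.} Put $y_1=x_+\in\partial P$ and $y_2=-x_-\in\partial(-P)$. Let $\alpha_1,\alpha_2\in(\varphi,\varphi+\pi)$ be the angles of the outer normals at these points. They are defined and locally constant except at finitely many $\varphi$ per period. As $c=\nabla t_P$, the vector $c'$ is parallel to $\theta^\perp$, and so $\ip{y_i'}\theta=-\ell/2$. Thus $y_i$ moves counterclockwise with speed $\ell/(2\sin(\alpha_i-\varphi))$, and $\alpha_i$ is a nondecreasing step function. From $y_1+y_2=\ell\theta^\perp$ we get
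\[
2\ell'/\ell=\cot(\alpha_1-\varphi)+\cot(\alpha_2-\varphi).
\]
One more derivative gives the sum of the squares of the two cotangents. Hence the unordered pair $\{\alpha_1,\alpha_2\}$ is the same for $P$ and $Q$.

Call an angle $\psi$ generic if it is not the normal angle of a side of $\pm P$ or $\pm Q$. For generic $\psi$, let $v(\psi)$ be the vertex of $P$ with outer normal angle $\psi$, and let $\varphi_i(\psi)\in(\psi-\pi,\psi)$ be the angle at which $\alpha_i$ jumps over $\psi$. Then $\{\varphi_1,\varphi_2\}=\{\tilde\varphi_1,\tilde\varphi_2\}$. We say that $\psi$ is {\em swapped} if $\tilde\varphi_1(\psi)\ne\varphi_1(\psi)$.

The fraction of $P$ in $\{\ip{x-v(\psi)}\theta\ge0\}$ decreases for $\varphi\in(\psi-\pi,\psi)$. It equals $\delta$ at $\varphi_1(\psi)$, and $1-\delta$ at $\varphi_2(\psi+\pi)-\pi$. Using this for $\psi$ and for $\psi+\pi$, we get
\[
\varphi_2(\psi+\pi)<\varphi_1(\psi)+\pi,\qquad \varphi_1(\psi+\pi)>\varphi_2(\psi)+\pi .
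\]
The same inequalities hold for $Q$. Therefore $\psi$ and $\psi+\pi$ are never both swapped.

\vskip 1mm\noindent
{\it Step 2: The lengths of the sides.} For an arbitrary angle $\psi$, let $L(\psi)\ge0$ be the length of the face of $P$ with normal angle $\psi$. We write $\psi\pm$ for generic angles just above and below $\psi$. By the formula for the speed,
\[
L(\psi)=\int_{\varphi_1(\psi-)}^{\varphi_1(\psi+)}\frac{\ell\,d\varphi}{2\sin(\psi-\varphi)},\qquad
L(\psi+\pi)=\int_{\varphi_2(\psi-)}^{\varphi_2(\psi+)}\frac{\ell\,d\varphi}{2\sin(\psi-\varphi)}.
\]
If no angle is swapped, then $L=\tilde L$ and we are done. In any case, $L(\psi)+L(\psi+\pi)$ is the same for $P$ and $Q$, that is,
\begin{equation}\label{diff}
P-P=Q-Q.
\end{equation}
Put $D=L(\psi)-L(\psi+\pi)$,
\[
X_\pm=\int_{\varphi_1(\psi\pm)}^{\varphi_2(\psi\pm)}\frac{\ell\,d\varphi}{2\sin(\psi-\varphi)},
\]
and let $Y_\pm$ be the same integrals with $\psi+\pi$ in place of $\psi$. Then
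\[
D=X_--X_+=Y_+-Y_-,\qquad N:=-(X_-+Y_-)=-(X_++Y_+).
\]
On passing from $P$ to $Q$, each of $X_\pm,Y_\pm$ stays the same if its angle is not swapped. If its angle is swapped, it is nonzero and changes sign. Hence one of $\psi-$ and $(\psi+\pi)-$ is swapped if and only if $\tilde N\ne N$, and the same is true of $\psi+$ and $(\psi+\pi)+$. So we may assume that, for every generic angle, exactly one of it and its opposite is swapped.

We claim that for all $\psi$,
\begin{equation}\label{odd}
\vol_2(P)\,D=\vol_2(Q)\,\tilde D .
\end{equation}
Replacing $\psi$ by $\psi+\pi$ if necessary, let $\psi-$ be swapped. If $\psi+$ is swapped too, then $\tilde D=-D$ and $\tilde D=D$, so both vanish. Otherwise $(\psi+\pi)+$ is swapped. Then $\tilde N=N+2X_-=N+2Y_+$, and so
\begin{equation}\label{exchange}
D=X_-+Y_++N=\tilde N,\qquad \tilde D=-X_--X_+=N.
\end{equation}
In this case, the monotonicity of $\tilde\varphi_1$ and $\tilde\varphi_2$ gives $\varphi_2(\psi-)\le\varphi_1(\psi+)$ and $\varphi_1(\psi-)\le\varphi_2(\psi+)$. So the two intervals $[\varphi_i(\psi-),\varphi_i(\psi+)]$ have a common point. At this angle, the water chord joins the faces with normal angles $\psi$ and $\psi+\pi$. Let $c_1$ be its midpoint. In the same way, $\psi+\pi$ gives a second chord joining these faces, with midpoint $c_2$. Let $\tau=(-\sin\psi,\cos\psi)$ and $V=v(\psi-)+v((\psi+\pi)-)$. Integrating the speeds of $y_1$ and $y_2$ along the faces, we find
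\[
X_-=\ip{2c_1-V}\tau,\qquad Y_-=-\ip{2c_2-V}\tau .
\]
The parts of $P$ on the $-\t+au$ side of the two chords have areas $\delta\,\vol_2(P)$ and $(1-\delta)\vol_2(P)$. The difference of these areas is $w\ip{c_2-c_1}\tau$, where $w$ is the width of $P$ in the direction $\psi$. Hence
\[
wN=2(1-2\delta)\vol_2(P).
\]
The same holds for $Q$, with the same $w$ by \eqref{diff}. Together with \eqref{exchange}, this proves \eqref{odd}.

\vskip 1mm\noindent
{\it Step 3: The areas.} Let $\kappa=\vol_2(P)/\vol_2(Q)$ and $Z=\frac12(P-P)$. By \eqref{diff} and \eqref{odd}, after a translation we have $h_P=h_Z+h$ and $h_Q=h_Z+\kappa h$ with an odd function $h$. Area is the quadratic form $\frac12\int (h_K^2-h_K'^2)$, for which even and odd functions are orthogonal. So, for some number $m$,
\[
\vol_2(P)=\vol_2(Z)-m,\qquad \vol_2(Q)=\vol_2(Z)-\kappa^2m .
\]
Suppose that $\kappa\ne1$. Then $\vol_2(P)=\kappa\,\vol_2(Q)$ gives
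\[
\vol_2(Z)=(1+\kappa+\kappa^2)\,m<3\max(1,\kappa^2)\,m .
\]
On the other hand, the Rogers--Shephard inequality $\vol_2(K-K)\le6\,\vol_2(K)$ \cite{RS}, applied to $P$ and $Q$, gives $3\max(1,\kappa^2)\,m\le\vol_2(Z)$. This contradiction shows that $\kappa=1$, and hence $h_P=h_Q$.
\end{proof}

We can now prove the two results of the introduction.

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
In Theorem \ref{main}, put $\tilde\delta=\delta$. Define $\lambda>0$ by
\[
\lambda^{n+1}=\frac{\delta\,\vol_n(P)}{\tilde\delta\,\vol_n(Q)} .
\]
Then $H_P=H_{\lambda Q}$ by \eqref{H}. By Propositions \ref{space} and \ref{plane}, $\lambda Q$ is a translate of $P$. If $\delta=\tilde\delta>1/2$, these propositions are applied to $-P$ and $-\lambda Q$ with the density $1-\delta$.

The quantity $H_P(\theta)+H_P(-\theta)$ does not change when $P$ is translated. Its derivative with respect to the density is $\vol_n(P)(t_P(\theta)+t_P(-\theta))$, which is positive for densities below $1/2$. Hence $\delta=\tilde\delta$ in Theorem \ref{second} as well.

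Now $\lambda^{n+1}=\vol_n(P)/\vol_n(Q)=\lambda^n$, so $\lambda=1$ and $Q=P+x$ for some $x\in\R^n$. Finally, $\M_\delta(P)=\M_\delta(Q)=\M_\delta(P)+x$ forces $x=0$.
\end{proof}

\begin{exa}\label{hex}
Let $P$ be a regular hexagon with side $1/2$ and density $1/6$, and let $Q$ be an equilateral triangle with side $1$ and density $1/2$. The short diagonals of $P$ and the medians of $Q$ are water chords. Between two successive such positions, in both polygons, the chord cuts a triangle of constant area from an angle of $60^\circ$ formed by two side lines. The sides of this triangle along the angle change from $(1,\frac12)$ to $(\frac12,1)$. So, after a rotation, the two functions $\ell$ agree, and $H_P-H_Q$ is linear. By \eqref{H}, a suitable homothetic copy $Q'$ of $Q$ satisfies $\M_{1/2}(Q')=\M_{1/6}(P)$. Thus Theorem \ref{second} does not extend to $n=2$.
\end{exa}

\end{document}
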